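\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\prob}{\mathrm{Prob}}

\title{One counterexample for three essentially conditional\\ information inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2011, T.~Kaced and A.~Romashchenko proved that three conditional information
inequalities in four variables are essentially conditional: no choice of Lagrange
multipliers turns any of them into a valid unconditional inequality. Their proof uses
three families of distributions and a series expansion for each. A later algebraic
example covers two of the three cases.

We give a short proof in which one family covers all three. It consists of two random
points of a finite plane, the line through them, and a noisy copy of the first point.
The verification needs only two conditional distributions, the chain rule and Fano's
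inequality.
\end{abstract}

\section{Introduction}

Let $A,B,C,D$ be jointly distributed random variables with finite ranges. A linear
\emph{information inequality} is a linear inequality for the entropies of these
variables and their tuples that is valid for every distribution. The non-negativity of
conditional mutual information gives the \emph{Shannon-type} inequalities. Z.~Zhang and
R.W.~Yeung showed that there are others~\cite{zy98}.

A \emph{conditional} information inequality is claimed only for distributions whose
entropies satisfy some linear constraints. With the notation
$$
\Delta = I(C:D)-I(C:D|A)-I(C:D|B),
$$
the three examples that concern us are
\begin{align}
I(A:B|C)=I(A:B)=0     &\ \Longrightarrow\ \Delta\le 0,      \label{cond-zy}\\
I(A:B|C)=H(C|A,B)=0   &\ \Longrightarrow\ \Delta\le I(A:B), \label{cond-kr}\\
I(A:B|C)=I(B:D|C)=0   &\ \Longrightarrow\ \Delta\le I(A:B). \label{cond-matus}
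\end{align}
They are due to Zhang and Yeung~\cite{zy97}, Kaced and Romashchenko~\cite{kr11}, and
F.~Mat\'u\v{s}~\cite{matus99}, respectively.

It was conjectured in~\cite{mmrv} that~(\ref{cond-zy}) comes from an unconditional
inequality in which the two constraints are added to the right-hand side with a large
coefficient. The main theorem of~\cite{kr11} (Theorem~3 there) refutes this conjecture
and its analogues for (\ref{cond-kr}) and~(\ref{cond-matus}). The three inequalities are
therefore called \emph{essentially conditional}.

Two methods of proof have been used. The original one takes a separate curve of binary
distributions for each inequality and compares expansions of the information quantities
near an endpoint of the curve~\cite{kr11,kr13}. T.~Boege~\cite{boege} describes this
method and applies it to a further inequality. The second method is also due to Kaced and
Romashchenko~\cite{kr-note,kr-itw}. It takes a line $C$ and a parabola $D$ over a finite
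field that meet in points $A$ and $B$. This example settles (\ref{cond-zy})
and~(\ref{cond-kr}) together. It does not apply to~(\ref{cond-matus}), because
$I(B:D|C)$ grows with the field while $\Delta$ stays bounded. So the shortest earlier
proof of the whole theorem that we know of has two unrelated parts: the parabola, and a
series expansion for~(\ref{cond-matus}).

In this paper we replace both parts by one example. We keep the triple $(A,B,C)$ formed by
two points and their line, which is used in~\cite{kr-note} and already in Section~4
of~\cite{kr11}. The new ingredient is the variable $D$. It is just a third point, chosen
so that $I(C:D|A)$ and $I(B:D|C)$ both vanish. Then $\Delta=I(B:D)$, and Fano's inequality
bounds this quantity from below. There is no case distinction and no series expansion, and
no entropy involving $D$ has to be evaluated. The conclusion is also slightly stronger,
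since the same distribution violates all three extensions.

The paper has two further sections. For completeness, Section~\ref{sec-conditional}
recalls why (\ref{cond-zy})--(\ref{cond-matus}) are true. Section~\ref{sec-main} contains
the new proof and does not depend on Section~\ref{sec-conditional}. All logarithms are
natural; the base does not affect the statements of the theorems.

\section{Three conditional information inequalities}\label{sec-conditional}

We claim no novelty in this section. The argument is the divergence method
of~\cite{zy97,matus99,kr11} (see also~\cite{studeny}), written once for the three cases.

\begin{theorem}[\cite{zy97,kr11,matus99}]\label{th-conditional}
Implications (\ref{cond-zy}), (\ref{cond-kr}) and (\ref{cond-matus}) hold for every
distribution $(A,B,C,D)$.
\end{theorem}

\begin{proof}
Write $p$ for the given distribution and its marginals, and put
$$
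\tilde p=\frac{p(a,c,d)\,p(b,c,d)}{p(c,d)},\qquad
\hat p=p(c|a,b)\,\frac{p(a,d)\,p(b,d)}{p(d)},
$$
with value $0$ where a formula is undefined. Then $\tilde p$ is a distribution that agrees
with $p$ on $(A,C,D)$ and on $(B,C,D)$, and $\hat p$ has total mass at most $1$. Since
$I(A:B|C)=0$, on the support of $\tilde p$ we have $p(a,b,c)=p(a,c)p(b,c)/p(c)>0$, and
hence $\hat p>0$. By Jensen's inequality $\sum\tilde p\ln(\tilde p/\hat p)\ge0$, that is,
\begin{multline}\label{eq-kl}
H(A,D)+H(B,D)+H(C,D)\\ -H(D)-H(A,C,D)-H(B,C,D)+S\ge 0,
\end{multline}
where $S=-\sum\tilde p\,\ln p(c|a,b)$. In each case the second constraint gives
$S=H(C|A,B)$:
\begin{itemize}
\item If $I(A:B)=0$, then $\ln p(c|a,b)$ is a function of $(a,c)$ plus a function of
$(b,c)$, so it has the same mean under $\tilde p$ and under $p$.
\item If $H(C|A,B)=0$, then $p(c|a,b)=1$ on the support of $\tilde p$, so $S=0$.
\item If $I(B:D|C)=0$, then $\tilde p=p(a,c,d)\,p(b|c)$, and its marginal on $(A,B,C)$ is
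$p(a,c)\,p(b|c)=p(a,b,c)$.
\end{itemize}
Using $I(A:B|C)=0$ again, we get $S=H(A,C)+H(B,C)-H(C)-H(A,B)$. With this value the
left-hand side of~(\ref{eq-kl}) equals $I(A:B)-\Delta$.
\end{proof}

\section{One distribution that violates all three unconditional extensions}
\label{sec-main}

The next statement is Theorem~3 of~\cite{kr11}, with the addition that one distribution
serves for all three parts.\footnote{In~\cite{kr11} the last term of part~(c) is printed
as $H(B:D|C)$. This is a misprint for $I(B:D|C)$, the constraint
of~(\ref{cond-matus}).}

\begin{theorem}\label{th-main}
For every real $\kappa$ there is a distribution $(A,B,C,D)$ for which each of the
following inequalities is false:
\begin{align*}
\mathrm{(a)}\quad \Delta&\le \kappa\,\bigl(I(A:B|C)+I(A:B)\bigr),\\
\mathrm{(b)}\quad \Delta&\le I(A:B)+\kappa\,\bigl(I(A:B|C)+H(C|A,B)\bigr),\\
\mathrm{(c)}\quad \Delta&\le I(A:B)+\kappa\,\bigl(I(A:B|C)+I(B:D|C)\bigr).
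\end{align*}
\end{theorem}

\begin{proof}
Let $q\ge3$ be a prime. The affine plane $\mathbb{F}_q^2$ has $q^2$ points, and each line
contains $q$ of them. Let $(A,B)$ be a uniformly random ordered pair of distinct points,
and let $C$ be the line through them. Given $A$ and $B$, put
$$
D=\begin{cases}
A & \text{with probability } \frac{q-1}{2q},\\[2pt]
B & \text{with probability } \frac{1}{2q},\\[2pt]
\text{a uniformly random point outside } C & \text{with probability } \frac12 .
\end{cases}
$$

\emph{The right-hand sides are small.}
Given $A$ and $C$, the point $B$ is uniform on the other $q-1$ points of $C$, and the same
holds with $A$ and $B$ exchanged. Averaging over $B$, and then over $A$, we obtain
\begin{align*}
\prob[D=d\mid A=a,\,C=c]&=
 \begin{cases}\frac{q-1}{2q} & \text{if } d=a,\\[2pt]
              \frac{1}{2q(q-1)} & \text{otherwise},\end{cases}\\[4pt]
\prob[D=d\mid B=b,\,C=c]&=
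 \begin{cases}\frac{1}{2q} & \text{if } d\in c,\\[2pt]
              \frac{1}{2q(q-1)} & \text{otherwise}.\end{cases}
\end{align*}
Indeed, in both cases the $q(q-1)$ points outside $c$ share the mass $\frac12$ equally.
The $q-1$ points of $c\setminus\{a\}$ share the mass $\frac1{2q}$ in the first case, and
the $q-1$ points of $c\setminus\{b\}$ share the mass $\frac{q-1}{2q}$ in the second.

The first distribution does not depend on $c$, and the second does not depend on $b$.
Also, $A$ and $B$ determine $C$. Hence
\begin{equation}\label{eq-zero}
I(C:D|A)=I(B:D|C)=H(C|A,B)=0 .
\end{equation}
Learning $A$ excludes exactly one of the equally likely values of $B$, whether or not $C$
is known. Therefore
\begin{equation}\label{eq-small}
I(A:B)+I(A:B|C)=\ln\frac{q^2}{q^2-1}+\ln\frac{q}{q-1}
\le\frac1{q^2-1}+\frac1{q-1}\le\frac2q .
\end{equation}
So each right-hand side in (a)--(c) is at most $2(|\kappa|+1)/q$.

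\emph{The left-hand side is large.}
The chain rule, applied to $I(B,C:D)$ in both orders, gives
$I(C:D)+I(B:D|C)=I(B:D)+I(C:D|B)$. By~(\ref{eq-zero}), this means that
$$
\Delta=I(B:D).
$$
The point $B$ is uniform on $q^2$ values, and $D=B$ with probability $t=\frac1{2q}$. To
describe $B$ given $D$, it suffices to say whether $B=D$ and, if not, to name $B$. This is
Fano's inequality~\cite{cover-thomas}:
$$
H(B|D)\le t\ln\frac1t+(1-t)\ln\frac1{1-t}+(1-t)\ln q^2 .
$$
The middle term is at most $t$, so
\begin{equation}\label{eq-large}
\Delta=\ln q^2-H(B|D)\ \ge\ t\,\bigl(\ln(tq^2)-1\bigr)=\frac{\ln(q/2)-1}{2q}.
\end{equation}
For any prime $q>2e^{4|\kappa|+5}$ this exceeds $2(|\kappa|+1)/q$, and (a), (b), (c) all
fail.
\end{proof}

The gap between (\ref{eq-small}) and~(\ref{eq-large}) comes from the event $D=B$. Its
probability is of order $1/q$, whereas for independent points it would be $1/q^2$. The
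logarithm of this ratio is the factor that no constant $\kappa$ can absorb. The identity
used to reduce $\Delta$ to $I(B:D)$ is one of the standard rewritings of Ingleton's
expression $I(A:B)-\Delta$, see~\cite{matus-studeny,studeny}.

Formulas (\ref{eq-zero})--(\ref{eq-large}) prove a little more than
Theorem~\ref{th-main}. They show that even the weaker implication
\begin{multline*}
I(A:B|C)=I(A:B)=H(C|A,B)\\ =I(B:D|C)=I(C:D|A)=0\ \Longrightarrow\ \Delta\le0
\end{multline*}
is essentially conditional. On the other hand, our alphabets grow with $\kappa$, as they
do in~\cite{kr-note,kr-itw}. The theorem places no restriction on the alphabets, but the
curves of~\cite{kr11} give the extra information that each part separately has a binary
counterexample.

\end{document}
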